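\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}
\begin{document}

\title{Autocatalytic Reactions in Systems with Nonhyperbolic Mixing:\\
the Exact Scaling Exponent of the Product Area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the reaction $A+B\to2B$ with a small reaction range $\sigma$ in two-dimensional time-periodic flows, without assuming hyperbolicity. We prove that the steady product area is $\sigma^{2-D_0+o(1)}$ for every $C^\infty$ mixing map that does not expand area, has an isolated nonescaping set with a filamental unstable set, and makes the passive area decay exponentially. Here $D_0$ is the dimension of the unstable set. Tangencies of any order are allowed. This extends the scaling law of the active baker map to systems without shadowing. It also proves, at the level of the exponent, the area law conjectured by Ott, Yorke and Yorke for noisy attractors, in the case of smooth area-contracting maps of the plane such as the H\'enon map. Explicit flows show that the law can fail under area expansion or subexponential decay, and that the $o(1)$ cannot be replaced by a bounded geometric factor.
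\end{abstract}

\section{Introduction}
\label{sec:intro}

An autocatalytic product carried by an open chaotic flow settles on a thickened copy of the unstable manifold of the chaotic set. The fractality of this manifold raises the yield, an effect with many chemical and biological applications \cite{prl,pre,review}. In the usual kinetic model the reactants are advected passively for a time $\tau$, after which all $A$ within distance $\sigma$ of $B$ is converted. The central quantity is the steady area $\cA_B^*$ of the product for small $\sigma$.

We first recall the heuristic argument of Refs.~\cite{prl,pre,baker}. Suppose that the filaments attract nearby fluid at a rate $\lambda$. In each cycle the width of a product stripe is multiplied by $e^{-\lambda\tau}$ and then increased by an amount $g\sigma$, where $g$ is a geometric factor. The width therefore tends to $g\sigma/(1-e^{-\lambda\tau})$. Stripes of this width around a set of dimension $D_0$ occupy the area
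\begin{equation}
\cA_B^*=\left(\frac{g\sigma}{1-e^{-\lambda\tau}}\right)^{2-D_0}.
\label{heur}
\end{equation}
The area produced in one reaction is $\sigma$ times their perimeter, which gives the singular production term
\begin{equation}
\mathcal P^*\sim\sigma\,(\cA_B^*)^{-\beta},\qquad \beta=\frac{D_0-1}{2-D_0}.
\label{heurprod}
\end{equation}
Toroczkai, K\'arolyi, P\'entek and T\'el \cite{baker} confirmed (\ref{heur}), with $g$ bounded above and below, by solving the active baker map exactly. For other uniformly hyperbolic maps the exponent follows from the shadowing lemma, which confines the product to a distance $O(\sigma)$ from the unstable manifold.

Without hyperbolicity this argument breaks down. Where a filament is tangent to a stable direction, its width is stretched instead of compressed. Shadowing fails \cite{ghys}, and repeated displacements of size $\sigma$ can carry a point much farther than $\sigma$ from the passive fractal \cite{soy}. The reaction exploits every such displacement, however exceptional. It is thus unclear whether the passive dimension still determines the yield. The theories of nonhyperbolic reactions in Refs.~\cite{mlg,mg} rest on scaling arguments and simulations. The same question arises for attractors with bounded noise. Ott, Yorke and Yorke \cite{oyy} conjectured that their volume is proportional to the noise level raised to the codimension of the attractor, and verified this in several cases.

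In this paper we prove that
\begin{equation}
\lim_{\sigma\to0}\frac{\ln\cA_B^*}{\ln\sigma}=2-D_0
\label{main}
\end{equation}
with no hyperbolicity assumption, under conditions (A1)--(A3) below. The proof has two parts. The first bounds the area of strongly stretched points for one prescribed sequence of displacements. It uses Yomdin's subdivision of curves \cite{yomdin}, in the bounded-distortion form due to Burguet \cite{burguet}, and the idea of Buzzi, Crovisier and Sarig \cite{bcs} that periods without net stretching create no entropy; see also Ref.~\cite{zang}. The second part takes the place of shadowing. It shows that if \emph{some} sequence of displacements prevents a point from escaping, then slightly larger \emph{random} displacements stretch it strongly, with a probability that is only logarithmically small. Along the way we obtain a formula for $D_0$ that is classical for horseshoes \cite{mm,pt}. The dimension of the corresponding sets for certain non-uniformly hyperbolic horseshoes was determined in Ref.~\cite{mpy}.

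Section~\ref{sec:active} defines the active map and derives its steady and transient areas. Section~\ref{sec:compare} compares the result with the heuristic theory. Section~\ref{sec:other} treats two flows that mark the limits of the law, and Section~\ref{sec:disc} contains a discussion. An elementary estimate on curves is proved in the Appendix.

\section{The active map of a smooth flow}
\label{sec:active}

Let the stroboscopic map $f$ be a $C^\infty$ diffeomorphism of the plane, and write $\phi=f^{-1}$. The mixing region is a compact set $Q$, and material outside it is discarded. One passive step is thus $\Phi(X)=Q\cap f(X)$. We write $|X|$ for the area of $X$ and $\cN_\sigma(X)$ for its closed $\sigma$-neighbourhood. The passive remainder after $n$ steps, the unstable set and the nonescaping set are
\begin{equation}
S_n=\Phi^n(Q),\qquad W=\bigcap_{n\ge0}S_n,\qquad
\Lambda=\bigcap_{n\in\mathbb Z}f^n(Q).
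\end{equation}
We assume the following.
\begin{itemize}
\item[(A1)] Area is not expanded: $|\det Df|\le1$.
\item[(A2)] $\Lambda$ lies in the interior of $Q$, and $W$ contains an arc.
\item[(A3)] The passive area decays exponentially: $|S_n|\le Ce^{-\kappa n}$ for some $\kappa>0$.
\end{itemize}
The arc exists whenever $\Lambda$ contains a periodic saddle. Condition (A3) is automatic if $|\det Df|<1$ on $Q$. For an incompressible flow it says that the escape rate is positive.

As in Ref.~\cite{baker}, we start from a filled region and let a reaction follow every $\tau$ passive steps:
\begin{equation}
B^{(0)}=Q,\qquad B^{(n+1)}=Q\cap\cN_\sigma\bigl(\Phi^\tau(B^{(n)})\bigr).
\label{active}
\end{equation}
These compact sets decrease to a fixed point $B^*$ of (\ref{active}). We put $\cA_B^{(n)}=|B^{(n)}|$ and $\cA_B^*=|B^*|$.

Let $\mu$ be an ergodic measure on $\Lambda$ with entropy $h(\mu)>0$. By Ruelle's inequality \cite{ruelle} for $f$ and $\phi$, it has one Lyapunov exponent of each sign, both of modulus at least $h(\mu)$. Denote the negative exponent of $f$ by $-\lambda(\mu)$ and set
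\begin{equation}
d=\sup_\mu\frac{h(\mu)}{\lambda(\mu)}\in[0,1],
\label{d}
\end{equation}
with $d=0$ if there is no such measure. The rest of this section proves the following.

\medskip\noindent\textbf{Main result.} \emph{Under \textup{(A1)--(A3)}, the box and Hausdorff dimensions of $W$ both equal $D_0=1+d<2$. There is an integer $n_0$ such that, for each $\eps>0$ and all sufficiently small $\sigma$,
\begin{equation}
\max\bigl\{|S_{n\tau}|,\ \sigma^{2-D_0+\eps}\bigr\}\le\cA_B^{(n)}\le
|S_{n\tau-n_0}|+\sigma^{2-D_0-\eps}
\label{full}
\end{equation}
holds for all positive integers $n,\tau$ with $n\tau\ge n_0$. In particular, \textup{(\ref{main})} holds.}
\medskip

We need some room around $Q$. As $\eta\to0$, the maximal invariant set of $U=\cN_{3\eta}(Q)$ decreases to $\Lambda$. For small $\eta$ it therefore lies in $Q$ and equals $\Lambda$. Fix such an $\eta<1$. By compactness there is $k_0$ such that any $2k_0+1$ consecutive orbit points in $U$ have their middle point in $Q$. Let $S_n'$ be the set of $x$ with $x,\phi x,\dots,\phi^nx\in U$, and put $n_0=2k_0$. Then $S_n'\subset f^{k_0}(S_{n-n_0})$, so (A1) gives
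\begin{equation}
|S_n'|\le|S_{n-n_0}|\qquad(n\ge n_0).
\label{enlarge}
\end{equation}
Fix a closed disc $\Omega\supset\cN_1(U)$, and let $L\ge2$ bound $\|D\phi\|$ and $\|(D\phi)^{-1}\|$ on $\Omega$.

A chain of infections, traced backwards in time, is a \emph{kicked orbit}
\begin{equation}
x_0=x,\qquad x_{j+1}=\phi(x_j)+e_j.
\label{kicked}
\end{equation}
We say that the kicks have \emph{size} $\rho$ if every component of every $e_j$ has modulus at most $\rho$. The derivative of $x_k$ with respect to $x_j$ is
\[
D_{j,k}=D\phi(x_{k-1})\cdots D\phi(x_j),\qquad j\le k.
\]
Let $V_n(\rho)$ be the compact set of those $x$ for which some kicks of size $\rho$ keep $x_0,\dots,x_n$ in $\cN_\eta(Q)$. A displacement by $\sigma$ before applying $\phi$ amounts to a kick of size $L\sigma$ after it. Hence, for $\sigma\le\eta$ and $n\ge1$,
\begin{equation}
Q\cap\cN_\sigma(S_{n\tau})\subset B^{(n)}\subset V_{n\tau}(L\sigma),
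\qquad \cN_\sigma(W)\subset V_n(L\sigma).
\label{incl}
\end{equation}
Our main task is to bound $|V_n|$. Below, the positive constants $C$ and $c$ may change from line to line. They never depend on $\sigma$, the length of the orbit, its initial point or the kicks.

\subsection{A simple case: one prescribed sequence of kicks}
\label{sec:one}

We begin by giving the same kicks to all points. \emph{For each $\eps>0$ there are $\rho_0>0$ and $C$ such that, for every sequence of kicks of size $\rho_0$, every $n\ge0$ and every $R\ge1$,}
\begin{equation}
\bigl|\{x:\ x_0,\dots,x_n\in U,\ \|D_{0,n}\|\ge R\}\bigr|\le Ce^{\eps n}R^{d-1}.
\label{stretch}
\end{equation}
A matrix of norm at least $R$ stretches one of the two coordinate vectors by at least $R/2$. By Fubini's theorem it is enough to consider a straight segment of a fixed small length $\delta$, with unit direction $v$. We must bound the length of the set of its points that \emph{survive}, meaning $x_0,\dots,x_n\in U$, and satisfy $|D_{0,n}v|\ge R/2$.

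\paragraph{The hierarchy of pieces.}
Given $r\ge2$, call a smooth curve $\gamma:[0,1]\to\mathbb R^2$ \emph{regular} if $\gamma'\ne0$ and
\begin{equation}
\sup|\gamma^{(i)}|\le\tfrac1{10}\inf|\gamma'|,\qquad 2\le i\le r.
\label{regular}
\end{equation}
Its \emph{size} is $\sup|\gamma'|$, which is at most $1.1\inf|\gamma'|$. Subarcs are always reparametrized affinely by $[0,1]$, and they remain regular.

The Appendix shows that for a suitable $r$ and every sufficiently large $m$ there is $\delta>0$ with the following property. If a regular curve of size at most $\delta$ has a point that stays in $U$ during $m$ kicked steps, then its image after these steps splits into at most
\begin{equation}
E=e^{\eps m}
\label{E}
\end{equation}
regular arcs, each of size at most $L^m\delta$. Put $b=\lceil m\ln L\rceil+1$, and fix $m$ so large that also $E\ge\max(2b+1,10e^7)$. We call $m$ steps a \emph{generation} and put $N=\lfloor n/m\rfloor$.

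The segment itself is the piece of generation $0$. Given a piece that contains a survivor, apply $m$ more steps to its image and split the result into at most $E$ regular arcs. Then cut each arc of size $z>\delta$ into $\lceil z/\delta\rceil$ equal parameter intervals. The corresponding subintervals of the original segment are the children of the piece. Their images are regular and have size at most $\delta$.

A piece has at most $E(L^m+1)$ children. At most $10E$ of them have images that meet a given disc of radius $\delta$. Indeed, when an arc is cut for size, (\ref{regular}) shows that its successive parts each advance by at least $0.4\delta$ in one fixed direction.

For a survivor $t$ let $s_i(t)=\ln|D_{0,im}v|$. If $t$ lies in a piece $J$ of generation $i$, then
\begin{equation}
\operatorname{length}(J)\,e^{s_i(t)}\le\delta.
\label{length}
\end{equation}
The integers $a_i=\lfloor s_i(t)\rfloor$, $0\le i\le N$, form the \emph{history} of $t$. Since $a_0=0$ and $|a_{i+1}-a_i|\le b$, there are at most $E^N$ histories. Fix one, and let $Z$ be the set of survivors with this history. Let $\nu_i$ be the number of pieces of generation $i$ that meet $Z$, and put $M_i=\max_{j\le i}a_j$. We shall prove
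\begin{equation}
\nu_N\le CE^{2N}e^{dM_N}.
\label{count}
\end{equation}

\paragraph{Generations without new stretching.}
Call $i$ a \emph{record} if $i=0$ or $a_i>M_{i-1}$. If $i$ is not a record, there is $j<i$ with $s_i\le s_j+1$ on $Z$. Consider an arc of generation $i$, before the cut for size, that contains the image of a point of $Z$. By (\ref{length}) for its ancestor in generation $j$, its size is at most $1.1e\delta<3\delta$. Therefore
\begin{equation}
\nu_i\le3E\,\nu_{i-1}\qquad\text{if $i$ is not a record}.
\label{norecord}
\end{equation}

\paragraph{Counting over a window of generations.}
Let $G$ be the map induced by $\phi^m$ on the compact set $\widehat\Lambda$ of pairs $(x,v)$ with $x\in\Lambda$ and $|v|=1$. For an integer $q\ge1$ define
\begin{equation}
\theta(y)=\max(d\,y,-y),\qquad
\psi_q(x,v)=\frac1q\,\theta\bigl(\ln|D\phi^{mq}(x)v|\bigr).
\end{equation}
The function $\theta$ is nonnegative, convex, positively homogeneous and $1$-Lipschitz.

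Let $\widehat\mu$ be an ergodic measure of $G$. Its entropy $h$ equals that of its projection to $\Lambda$, because the maps between fibres are circle homeomorphisms and carry no entropy \cite{lw}. The mean $\chi$ of $\ln|D\phi^m(x)v|$ is one of the two Lyapunov exponents of $\phi^m$ for this projection. Suppose $h>0$. If $\chi$ is the negative exponent, Ruelle's inequality gives $h\le-\chi$. If it is the positive one, then $h\le d\chi$, by (\ref{d}) applied to the average of the projection over $m$ iterates of $f$. Thus $h\le\theta(\chi)$, and this also holds if $h=0$. Jensen's inequality now gives $h\le\int\psi_q\,\mathrm d\widehat\mu$. By the variational principle, the topological pressure of $-\psi_q$ is at most zero.

Choose $\delta_q\le\delta/2$ so that $\psi_q$ changes by at most $1$ over a distance $\delta_q$. By the definition of pressure through spanning sets \cite[Chapter 9]{walters}, there are an integer $w=w(q)\ge1$ and a finite set $Y_q\subset\widehat\Lambda$ with two properties. Every $G$-orbit is followed within $\delta_q$, at times $0,\dots,w-1$, by the orbit of a point of $Y_q$. Moreover,
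\begin{equation}
\sum_{z\in Y_q}e^{-\Psi(z)}\le e^w,\qquad
\Psi(z)=\sum_{j=0}^{w-1}\psi_q(G^jz).
\label{span}
\end{equation}

Next we pass to kicked orbits. There are $w'(q)\ge q$ and $\rho(q)>0$ such that the following holds for kicks of size $\rho(q)$, whenever
\begin{equation}
w'(q)\le i\le N-w-w'(q).
\label{middle}
\end{equation}
During the generations $j=i,\dots,i+w-1$, the position of any survivor is followed within $\delta/2$ by some $G$-orbit, along which $\psi_q$ differs by at most $1$ from $\theta(s_{j+q}-s_j)/q$. Otherwise there would be counterexamples with $w'\to\infty$ and kick size tending to zero. A limit point of their positions and directions at generation $i$ has its entire passive orbit in $U$, so it belongs to $\widehat\Lambda$. By continuity its orbit has the required properties for the counterexamples close enough to it, a contradiction.

Put $c_j=\theta(a_{j+q}-a_j)/q$, so that $0\le c_j\le b$. Each point of $Z$ is now followed within $\delta$, throughout the window, by the orbit of some $z\in Y_q$ with $\Psi(z)\le\sum c_j+3w$. The three errors come from the two approximations and from rounding $s_j$ to $a_j$. By (\ref{span}) there are at most $\exp(\sum c_j+4w)$ such points $z$. Once $z$ is given, each piece has at most $10E$ admissible children. Consequently
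\begin{equation}
\nu_{i+w-1}\le(10e^4E)^w\exp\Bigl(\sum_{j=i}^{i+w-1}c_j\Bigr)\nu_{i-1}.
\label{window}
\end{equation}

\paragraph{Choice of the window.}
Stretching that is later undone contributes to $\sum c_j$ but not to $M_N$. We choose the time scale so that this contribution is small. Starting from $H_1=1$, define
\[
q_k=2bH_k,\qquad H_{k+1}=w(q_k)+q_k\qquad(k=1,\dots,b),
\]
and put $\rho_0=\min_k\rho(q_k)$. These numbers do not depend on the history. Let $\Delta_j$ be the distance from $j\in\{0,\dots,N\}$ to the nearest record. The $b$ sets $\{j:H_k<\Delta_j\le H_{k+1}\}$ are disjoint and omit $0$. Fix a $k$ for which this set has at most $N/b$ elements, and take $q=q_k$ and $w=w(q_k)$.

Divide the generations $1,\dots,N$ into consecutive windows of length $w$. The windows that are incomplete or violate (\ref{middle}) contain a bounded number of generations, so they contribute a constant factor to $\nu_N$. In the remaining windows we use (\ref{norecord}) if there is no record, and (\ref{window}) if there is one.

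For $j$ in a window of the latter kind, both $\Delta_j$ and $\Delta_{j+q}$ are at most $H_{k+1}$. Hence both are at most $H_k$, except for at most $2N/b$ values of $j$. These exceptions add at most $2N$ to $\sum c_j$. For the other values we use $0\le M_j-a_j\le2b\Delta_j$, which holds because $M_j=a_j$ at a record. It gives
\[
c_j\le d\,\frac{M_{j+q}-M_j}{q}+1.
\]
The increments $M_{j+q}-M_j$ are nonnegative, and their sum over $0\le j\le N-q$ is at most $qM_N$. The sum of $c_j$ over all windows where (\ref{window}) is used is therefore at most $dM_N+3N$. We obtain $\nu_N\le C(10e^7E)^Ne^{dM_N}$, which implies (\ref{count}).

Finally, apply (\ref{length}) to the ancestor in a generation where $a_i=M_N$. Each piece counted by $\nu_N$ has length at most $\delta e^{-M_N}$, so
\[
\operatorname{length}(Z)\le CE^{2N}e^{-(1-d)M_N}.
\]
The condition $|D_{0,n}v|\ge R/2$ forces $M_N\ge\ln(R/2)-b$. Summing over the histories gives the bound $Ce^{3\eps n}R^{d-1}$. Since $\eps$ was arbitrary, (\ref{stretch}) is proved.

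\subsection{Arbitrary sequences of kicks}
\label{sec:all}

In the reaction each point may use its own kicks, so (\ref{stretch}) does not apply directly. Summing over a grid of kick sequences would cost a factor exponential in the number of steps, which would change the exponent. We average over the kicks instead.

Fix $K>0$ and $0<\eps<1/2$, and put
\begin{equation}
T=\lceil K\ln(1/\sigma)\rceil,\qquad
X=\bigcup_{n\le T}\bigl(V_n(\sigma)\setminus S_n'\bigr).
\end{equation}
Thus $X$ consists of the points whose passive backward orbit escapes while some kicked orbit still survives. \emph{We claim that, for all sufficiently small $\sigma$,}
\begin{equation}
|X|\le\sigma^{1-d-4\eps}.
\label{rescued}
\end{equation}
We use the parameters
\begin{equation}
L_1=L+3,\qquad p=\frac{K\ln L_1}{\eps},\qquad r=\lceil p\rceil+2,\qquad
\xi=\sigma^{-\eps/r}.
\label{param}
\end{equation}
This $r$ is unrelated to that of Section~\ref{sec:one}.

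\paragraph{Response to the kicks.}
Fix $x\in V_n(\sigma)\setminus S_n'$ with $n\le T$. Write the kicks as $\rho u$, where $\rho\ge\sigma$ and $u=(u_0,\dots,u_{T-1})\in[-1,1]^{2T}$. Define
\begin{equation}
F_{k,\rho}(u)=x_k-\phi^k(x),\qquad
\omega_k(\rho)=\max_{1\le i\le r}\ \sup_u\|D^iF_{k,\rho}(u)\|.
\end{equation}
The derivatives are measured as multilinear maps, with the maximum norm on $\mathbb R^{2T}$. Then $\omega_0=0$, and $\omega_k(\rho)$ is nondecreasing in $\rho$. Also $|F_{k,\rho}|\le\omega_k(\rho)$, since $F_{k,\rho}(0)=0$. We have
\[
F_{k+1,\rho}=\phi\bigl(\phi^k(x)+F_{k,\rho}\bigr)-\phi^{k+1}(x)+\rho u_k.
\]
If all the points $x_k$ lie in $U$ and $\omega_k\le1$, the chain rule yields
\begin{equation}
\omega_{k+1}\le L\omega_k+C_r\omega_k^2+2\rho.
\label{chain}
\end{equation}
Here $C_r$ depends on $r$ and $\phi$, but not on the number of variables.

Put $\zeta=\min(\eta,1/C_r)$, and let $k(\rho)$ be the first $k$ with $\omega_k(\rho)\ge\zeta$. Up to time $n$ one kicked orbit stays in $\cN_\eta(Q)$, while the passive orbit leaves $U$. Hence $1\le k(\rho)\le n$. At any time $k<k(\rho)$, all orbits with kicks of size $\rho$ are within $\eta$ of $\phi^k(x)$, and one of them is in $\cN_\eta(Q)$. So all of them lie in $U$, and (\ref{chain}) gives
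\begin{equation}
\omega_{k+1}(\rho)+\rho\le L_1\bigl(\omega_k(\rho)+\rho\bigr),\qquad k<k(\rho).
\label{growth}
\end{equation}
The rate $L_1$ does not depend on $r$. This is what allows the choice (\ref{param}).

\paragraph{A kick size with polynomial response.}
Consider the sizes $\rho_i=\sigma\xi^i$, $0\le i\le r$, which range from $\sigma$ to $\sigma^{1-\eps}$. The integers $k(\rho_i)$ are nonincreasing and lie in $[1,T]$. For some $\rho=\rho_i$ with $i<r$ we therefore have
\[
k(\rho)-k(\xi\rho)\le\frac{K\ln(1/\sigma)}{r}.
\]
Put $k=k(\xi\rho)-1$ and $F=F_{k,\rho}$. Iterating (\ref{growth}) from $k$ to $k(\rho)$ gives $\zeta\le L_1\xi^p(\omega_k(\rho)+\rho)$. Since $\rho\xi^p\le\sigma^{1-2\eps}\to0$, it follows that
\begin{equation}
\omega_k(\rho)\ge c\,\xi^{-p}.
\label{large}
\end{equation}
On the other hand, $F(u)=F_{k,\xi\rho}(u/\xi)$ and $\omega_k(\xi\rho)<1$. Thus $\|D^rF\|\le\xi^{-r}\le\xi^{-p-2}$. If $P$ is the Taylor polynomial of $F$ at $0$ of degree $r-1$, then on the whole cube
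\begin{equation}
\|D^i(F-P)\|\le\xi^{-p-2},\qquad 1\le i\le r.
\label{taylor}
\end{equation}

\paragraph{Random kicks.}
There are at most $\Pi=(2T+1)^r$ monomials of degree at most $r$ in the components of $u$. Their derivatives have norm at most $r!$ on the cube. By (\ref{large}) and (\ref{taylor}), some nonconstant monomial in one component of $P$ has a coefficient of modulus at least $c\xi^{-p}/\Pi$. Differentiate that component with respect to a variable occurring in this monomial. The result is a real polynomial $P_1$ whose largest coefficient has modulus $a_*\ge c\xi^{-p}/\Pi$.

Let $u$ be uniformly distributed on the cube, and let $\|P_1\|_2$ be the root mean square of $P_1$. Then
\begin{equation}
\sup|P_1|\le\Pi a_*,\qquad a_*\le C\Pi\|P_1\|_2.
\label{norms}
\end{equation}
To see the second inequality, expand $P_1$ in orthonormal products of Legendre polynomials. There are at most $\Pi$ terms, each with a coefficient of modulus at most $\|P_1\|_2$. Each product has total degree at most $r$, so its own monomial coefficients are bounded in terms of $r$ alone.

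The set where $|P_1|<\|P_1\|_2/2$ contributes at most a quarter of $\|P_1\|_2^2$. As in the Paley--Zygmund inequality, its complement therefore has probability at least
\[
\frac34\,\frac{\|P_1\|_2^2}{\sup|P_1|^2}\ge c\,\Pi^{-4}.
\]
On this complement, (\ref{taylor}) and (\ref{norms}) show that the corresponding partial derivative of $F$ has modulus at least
\[
c\,\xi^{-p}\Pi^{-2}-\xi^{-p-2}\ge\xi^{-p-1}\ge\sigma^\eps.
\]
Here we used that $\Pi$ grows only as a power of $\ln(1/\sigma)$. Every nonzero first partial derivative of a component of $F$ is $\rho$ times an entry of some $D_{j,k}$. We have shown that for each $x\in X$ there is $i<r$ such that random kicks $\rho_iu$ satisfy, with probability at least $c\Pi^{-4}$,
\begin{equation}
x_0,\dots,x_k\in U\quad\text{and}\quad\|D_{j,k}\|\ge\sigma^{2\eps-1}
\qquad\text{for some }1\le j\le k\le T.
\label{event}
\end{equation}

Now fix $i$ and $u$, and let $x$ vary. By (A1), the map $x\mapsto x_j$ is a diffeomorphism whose Jacobian has modulus at least $1$. Taking preimages under it does not increase area. We may thus apply (\ref{stretch}) from time $j$ onwards, with $\eps/K$ in place of $\eps$; the kicks are admissible because $\sigma^{1-\eps}\le\rho_0$ for small $\sigma$. The points $x$ satisfying (\ref{event}) have area at most $CT^2\sigma^{-\eps}\sigma^{(1-2\eps)(1-d)}$. Averaging over $u$ and summing over $i$, we obtain
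\begin{equation}
c\,\Pi^{-4}|X|\le CrT^2\sigma^{1-d-3\eps}.
\end{equation}
The remaining factors are powers of $\ln(1/\sigma)$, and (\ref{rescued}) follows.

\subsection{Steady-state and transient areas}
\label{sec:areas}

Take $K=2/\kappa$. For $n\le T$ we have $V_n(\sigma)\subset S_n'\cup X$. For $n>T$ we have $V_n(\sigma)\subset S_T'\cup X$, and $|S_T'|\le C\sigma^2$ by (A3) and (\ref{enlarge}). Replace $\sigma$ by $L\sigma$ and rename $\eps$. For every $\eps>0$ and all small $\sigma$, this gives
\begin{equation}
|V_n(L\sigma)|\le|S_{n-n_0}|+\sigma^{1-d-\eps}\qquad\text{for all }n\ge n_0.
\label{upper}
\end{equation}
Letting $n\to\infty$ and using (\ref{incl}), we find $|\cN_\sigma(W)|\le\sigma^{1-d-\eps}$. The upper box dimension of $W$ is therefore at most $1+d$.

We next show that its Hausdorff dimension is at least $1+d$. For $d=0$ this follows from (A2). Otherwise take a measure $\mu$ as in (\ref{d}). Katok's theorem \cite{katok}, in the form stated in Ref.~\cite{acw}, gives a horseshoe in any neighbourhood of the support of $\mu$, with entropy above $h(\mu)-\eps$ and with all Lyapunov exponents within $\eps$ of those of $\mu$. We take it in the interior of $Q$, so that its sufficiently short local unstable manifolds lie in $W$.

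The dimension $d_s$ of this horseshoe along stable manifolds is the zero of the pressure of $t\ln\|Df|_{E^s}\|$, as a function of $t$ \cite{mm}. Hence $d_s\ge(h(\mu)-\eps)/(\lambda(\mu)+\eps)$. The unstable lamination of a smooth planar horseshoe is Lipschitz \cite{pt}, so the union of these local manifolds has Hausdorff dimension $1+d_s$. Letting $\eps\to0$ and varying $\mu$ proves the lower bound. Both dimensions of $W$ thus equal
\begin{equation}
D_0=1+\sup_\mu\frac{h(\mu)}{\lambda(\mu)}.
\label{dim}
\end{equation}
Moreover, $\cN_\sigma(W)\subset S_n'$ as long as $L^n\sigma\le\eta$. With (A3) and (\ref{enlarge}) this gives $D_0\le2-\kappa/\ln L<2$.

The compact sets $\phi^k(W)\subset W$ decrease to $\Lambda$. One of them, say $W_0$, therefore lies in the interior of $Q$. It has dimension $D_0$, and for small $\sigma$ every $B^{(n)}$ contains $\cN_\sigma(W_0)$. Hence $\cA_B^{(n)}\ge\sigma^{2-D_0+\eps}$. Together with (\ref{incl}) and (\ref{upper}), this proves (\ref{full}). Letting $n\to\infty$ gives (\ref{main}) and completes the proof of the main result.

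\section{Comparison with the heuristic theory}
\label{sec:compare}

For the baker map with contraction ratio $a$, every invariant measure has $\lambda(\mu)=\ln(1/a)$, and the largest entropy is $\ln2$. Formula (\ref{dim}) then reads $D_0=1+\ln2/\ln(1/a)$, as in Ref.~\cite{baker}. For a general flow we may regard (\ref{heur}), with any fixed $\lambda>0$, as the definition of $g$. Equation (\ref{main}) says that $g=\sigma^{o(1)}$. Folds and tangencies can therefore never change the yield by a power of the reaction range.

The production term also has the predicted exponent. Let $\mathcal P^*$ be the area of $B^*\setminus\Phi^\tau(B^*)$, the set converted in one reaction in the steady state. Each point of $B^*$ either belongs to $S_{n\tau}$, or was converted in one of the last $n$ reactions and advected afterwards. By (A1),
\begin{equation}
\mathcal P^*\le\cA_B^*\le|S_{n\tau}|+n\mathcal P^*.
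\end{equation}
With $n=\lceil(2/\kappa)\ln(1/\sigma)\rceil$ the passive term is negligible, and we get
\begin{equation}
\mathcal P^*=\sigma^{2-D_0+o(1)}=\sigma\,(\cA_B^*)^{-\beta+o(1)}.
\end{equation}
This establishes the exponent in (\ref{heurprod}) for the steady state.

The proof of (\ref{main}) used the reaction rule only through (\ref{incl}). It applies equally to any rule that sends $B$, in one period, to a set between $Q\cap\cN_{c\sigma}(\Phi(B))$ and $Q\cap\cN_{C\sigma}(f(B))$. This includes anisotropic and position-dependent ranges. It also includes a front that moves continuously, with a speed of order $\sigma$, through a smooth time-periodic flow, if material outside $Q$ is discarded once per period.

Suppose now that $f(Q)$ lies in the interior of $Q$ and that $f$ contracts area. Then $W=\Lambda$ is the maximal attractor in $Q$. For $\tau=1$ and small $\sigma$, the set $B^*$ is the maximal attractor of $f$ under additive noise bounded by $\sigma$. If $\Lambda$ contains an arc, (\ref{main}) gives the exponent conjectured in Ref.~\cite{oyy}, for ordinary area and box dimension. No condition on Lyapunov exponents or on a natural measure is needed. In particular, the law holds for the H\'enon map $(x,y)\mapsto(1-1.4x^2+y,\,0.3x)$ in its trapping region \cite{henon}.

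Incompressible examples with tangencies arise when $\Lambda$ consists of two horseshoes and of orbits leading from the first to the second, along which the invariant manifolds may touch to any order. Apart from a bounded number of steps, a surviving orbit then consists of one stay near each horseshoe. Escape from each is exponential \cite{br}, so area preservation gives (A3). At the opposite extreme, if $Q$ contains an invariant island, then $|W|>0$ and (\ref{main}) holds trivially with $D_0=2$. An incompressible flow satisfying (A2) can thus violate the law only if $|S_n|$ tends to zero but not exponentially.

\section{Two flows at the limits of the law}
\label{sec:other}

In both examples $f$ is the time-one map of a steady flow and $\tau=1$. The velocity field, or its stream function when there is one, is cut off smoothly far from $Q$.

The first flow has two saddles joined by a separatrix:
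\begin{equation}
\dot x=\alpha(1-2y)x,\qquad \dot y=-y(1-y),\qquad
Q=[-1,1]\times[-\tfrac14,\tfrac54],
\end{equation}
with $\alpha\ge1$. Its divergence is $(\alpha-1)(1-2y)$. The quantity $x|y(1-y)|^\alpha$ is conserved, and $y/(1-y)$ is multiplied by $e$ in each backward step. One finds $\Lambda=\{0\}\times[0,1]$. The set $W$ is the union of $\{0\}\times[0,\frac54]$ and $[-1,1]\times\{0\}$. Thus (A2) holds and $D_0=1$.

A point of $S_n$ either has $|y|\le e^{-n/2}$, or has an $n$-th preimage within $Ce^{-n/2}$ of the line $y=1$. In the second case $|x||y(1-y)|^\alpha\le Ce^{-\alpha n/2}$. Both sets have exponentially small area, so (A3) holds as well.

The steady product contains the rectangle $|x|\le\sigma$, $\frac12\le y\le\frac34$. Take a point with
\[
0<y\le\tfrac12,\qquad |x|\le\min\bigl\{1,\ (3/16)^\alpha\sigma y^{-\alpha}\bigr\}.
\]
Its backward orbit stays in $Q$ until it first has $y\ge\frac12$. At that step $y\le\frac34$, because $e<3$, and the conservation law gives $|x|\le\sigma$. The point is therefore in $B^*$. Integration over $y$ yields
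\begin{equation}
\cA_B^*\ge
\begin{cases}
c\,\sigma\ln(1/\sigma),&\alpha=1,\\
c\,\sigma^{1/\alpha},&\alpha>1.
\end{cases}
\end{equation}
For $\alpha=1$ all three assumptions hold, yet $\cA_B^*/\sigma^{2-D_0}$ is unbounded. The boundedness of the geometric factor of the baker map thus does not extend to our class. For $\alpha>1$ only (A1) fails, and the exponent itself changes.

The second flow is incompressible, with stream function $xy(x^2+y^2)$:
\begin{equation}
\dot x=x^3+3xy^2,\qquad \dot y=-y^3-3x^2y.
\end{equation}
Let $Q$ be a small disc about the origin. Then $\Lambda$ is the origin and $W$ is the horizontal diameter, so (A1) and (A2) hold and $D_0=1$. A point within $c\sigma^{1/3}$ of the origin moves by less than $\sigma$ in one period. Its original position is infected again at every reaction, and so
\begin{equation}
\cA_B^*\ge c\,\sigma^{2/3}\gg\sigma^{2-D_0}.
\end{equation}
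Hence (A3) cannot be dropped either.

\section{Discussion and outlook}
\label{sec:disc}

We have shown that the fractal law for the product area does not depend on hyperbolicity. For smooth planar flows with an isolated filamental structure, it follows from exponential decay of the passive area and the absence of area expansion. The product may reach far beyond the $\sigma$-neighbourhood of the unstable set. The resulting excess area is nevertheless too small to change the exponent, because a point that exceptional kicks can keep from escaping is also strongly stretched by a sizeable fraction of all slightly larger kicks.

The result concerns the exponent, and the proof gives no rate for the $o(1)$ term. Three questions remain open here. (1) The geometric factor can grow logarithmically, and we do not know how much faster it can grow. (2) Both parts of the proof use derivatives of arbitrarily high order, so finite smoothness is not covered. (3) The argument of Section~\ref{sec:all} works in any dimension, but the curve estimate of Section~\ref{sec:one} would need a replacement for three-dimensional flows with two contracting directions.

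\appendix
\section{Cutting a curve into regular arcs}

We prove the subdivision property (\ref{E}), following the method of Refs.~\cite{yomdin,burguet}. Let $\gamma$ be regular, of size at most $\delta$, with a point that stays in $U$ for $m$ kicked steps. Put $s=\inf|\gamma'|$, and let $\Gamma$ be the image of $\gamma$ after these steps. If $L^m\delta\le1$, all intermediate images lie in $\Omega$, and $\Gamma$ has size at most $L^m\delta$. The kicks are translations, so the chain rule gives, uniformly in the kicks,
\begin{equation}
L^{-m}s\le|\Gamma'|\le2L^ms,\qquad
|\Gamma^{(r)}|\le\tfrac1{10}L^ms+C_{m,r}s^2\le L^ms,
\end{equation}
provided that $\delta$ is small in terms of $m$ and $r$.

Split $[0,1]$ into $\lceil(100L^{2m})^{1/(r-1)}\rceil$ intervals of equal length $\ell$, and rescale one of them to $[0,1]$. With $y_0=\ell L^{-m}s$, the velocity $V$ of the rescaled arc satisfies
\begin{equation}
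y_0\le|V|\le2L^{2m}y_0,\qquad |V^{(r-1)}|\le y_0/100.
\end{equation}
Let $P$ be the Taylor polynomial of $V$ at $0$ of degree $r-2$. Then $V-P$ and its derivatives up to order $r-1$ are bounded by $y_0/100$. In particular, $y_0/2\le|P|\le3L^{2m}y_0$.

Unless $|P|$ is constant, cut the interval at all points where $|P|=2^jy_0$ for an integer $j\ge0$. Since $|P|^2$ is a polynomial of degree less than $2r$, there are at most $2r(3+2m\log_2L)$ cuts. On each resulting interval $J$ we have $y\le|P|\le2y$ for some $y\ge y_0/2$.

Markov's inequality bounds the derivative of a real polynomial of degree at most $r$ on $J$ by $2r^2/\operatorname{length}(J)$ times its maximum modulus there. Applying it repeatedly to the components of $P$, we obtain on $J$
\begin{equation}
|V|\ge y/2,\qquad |V^{(i)}|\le K_r\,y\,\operatorname{length}(J)^{-i}\quad(1\le i\le r-1),
\end{equation}
where $K_r\ge1$ depends only on $r$. Splitting $J$ into $\lceil20K_r\rceil$ equal parts now produces arcs that satisfy (\ref{regular}).

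The total number of arcs is at most $K_r'(1+m\ln L)L^{2m/(r-1)}$, where $K_r'$ also depends only on $r$. If $r-1>4\ln L/\eps$, this is less than $e^{\eps m}$ for all sufficiently large $m$, as required.

\end{document}
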